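\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\proof{\noindent{\em Proof.}~}
\def\endproof{\hfill$\Box$\vspace{2ex}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{Sharp bounds for the atoms of a sum: arbitrary summands\\ and a fixed number of Bernoulli trials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Baillon, Cominetti and Vaisman proved that a sum $S_n$ of independent Bernoulli trials with standard deviation $\sigma_n$ satisfies $\sigma_n\PP(S_n=j)\le\eta$, with optimal constant $\eta\sim0.4688$. We show that the same constant works for arbitrary independent random vectors, once the variance of each summand is replaced by the least variance of an integer variable with the same largest atom. For Bernoulli trials with $n$ and $j$ fixed we prove both of their conjectures: the maximizer is unique up to permutation, with $n-j$ equal entries below $\frac12$ and $j$ equal entries above $\frac12$, and the optimal bound is strictly concave in $j$.
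\end{abstract}

\section{Introduction}
Let $S_n=X_1+\cdots+X_n$ be a sum of independent random variables. When the $X_i$ are Bernoulli with parameters $p_i$ and $\sigma_n^2=\sum p_i(1-p_i)$, the main theorem of \cite{bcv} states that
\begin{equation}\label{bound}
\sigma_n\,\PP(S_n=j)\le\eta=\max_{x\ge0}\sqrt x\,e^{-x}I_0(x)\sim0.46882,
\end{equation}
where $I_0(x)=\frac1\pi\int_0^\pi e^{x\cos\theta}d\theta$, and that $\eta$ cannot be lowered. That paper asks whether (\ref{bound}) extends to more general sums, and makes two conjectures on the best constant $V^n_j$ for given $n$ and $j$. In this paper we give such an extension, with no loss in the constant, and we prove the two conjectures.

For general summands one assumes that the atoms of $X_i$ have mass at most $q_i$. Bounds with unspecified constants go back to Rogozin \cite{rog} and Kesten \cite{kes}, and Madiman, Melbourne and Roberto \cite{mmr} proved that $\PP(S_n=x)^{-2}-1\ge\frac1{20}\sum(q_i^{-2}-1)$. The worst case is known for uniform summands \cite{lr,lev}, for an even number of summands with equal $q_i$ \cite{jk}, and when points are replaced by intervals \cite{jus}. The closest result is due to Kurauskas \cite{kur}. He shows that integer laws of least variance are extremal up to a factor $1+\delta$, provided that their total variance exceeds a large non-explicit threshold. Our bound uses the same variances but has no threshold. This matters here, since $\eta$ is approached at total variance close to $0.79$.

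For fixed $n$ and $j$, it was shown in \cite{bcv} that some maximizer takes at most two values, and the cases $j\in\{0,n/2,n\}$ were solved. We know of no later progress on the other values of $j$.

The extension of (\ref{bound}) is proved in \S\ref{general} and the conjectures in \S\ref{fixed}. The two sections are independent.

\section{A sharp uniform bound for arbitrary summands}\label{general}
For $q\in(0,1]$ let $k=\lfloor1/q\rfloor$ and write $q=\frac\tau k+\frac{1-\tau}{k+1}$. The law with mass $q$ at $0,\ldots,k-1$ and $1-kq$ at $k$ has variance
$$\nu(q)=\tau\nu_k+(1-\tau)\nu_{k+1}+\tfrac14\tau(1-\tau),\qquad\nu_k=\tfrac1{12}(k^2-1).$$
This is the least variance of an integer law with atoms at most $q$ ({\em cf.} \cite{kur}). Note that $\nu(q)=q(1-q)$ for $q\ge\frac12$, so that the next result contains (\ref{bound}).

\begin{theorem}\label{T1}
Let $X_1,\ldots,X_n$ be independent random vectors in $\RR^d$ with $\sup_y\PP(X_i=y)\le q_i$, and let $\sigma^2=\sum_{i=1}^n\nu(q_i)$. Then for all $x\in\RR^d$
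$$\sigma\,\PP(S_n=x)\le\eta,$$
and the constant $\eta$ is best possible.
\end{theorem}

The proof combines a reduction to extreme integer laws, as in \cite{ush,jk}, with H\"older's inequality weighted by the variances, as in \cite{ball,mmr}. We write $\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f$.

\begin{lemma}\label{lp}
Let $q\le\frac12$, and let $\phi$ be the characteristic function of an integer law with $k=\lfloor1/q\rfloor$ atoms of mass $q$ and one of mass $1-kq$. Then $\sqrt{2\nu(q)}\,q<\eta$, and $\sqrt{r\nu(q)}\,\langle|\phi|^r\rangle<\eta$ for all real $r\ge2$.
\end{lemma}
\proof Let $\phi_A$ be the characteristic function of the uniform law on a set $A$ of $k\ge2$ integers, and let $f(r)=\sqrt{r\nu_k}\,\langle|\phi_A|^r\rangle$. We claim that for $r\ge2$
\begin{equation}\label{Ck}
f(r)\le C_k,\qquad C_2=0.399,\quad C_3=0.406,\quad C_k=0.421\ \ (k\ge4).
\end{equation}
For $k=2$ the inequality $\cos\theta\le e^{-\theta^2/2}$ on $[0,\frac\pi2]$ gives $f\le1/\sqrt{2\pi}$.

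Let $k\ge3$. For an integer $m\ge2$, $\langle|\phi_A|^{2m}\rangle$ is an atom of a sum of $2m$ independent variables, each uniform on $k$ points. By \cite{lr,lev} it is at most the largest atom of the corresponding sum of uniform variables on $\{1,\ldots,k\}$, and by \cite{mr} the latter is less than $(4\pi m\nu_k)^{-1/2}$. Hence $f(2m)<1/\sqrt{2\pi}$. Also $f(2)=\sqrt{2\nu_k}/k$ is less than $1/\sqrt6$, and less than $0.385$ for $k=3$. For $m\ge1$ and $\theta\in[0,1]$, H\"older's inequality yields
$$f(2m+2\theta)\le\Big(\frac{1+\theta/m}{(1+1/m)^\theta}\Big)^{1/2}f(2m)^{1-\theta}f(2m+2)^\theta.$$
For $m\ge2$ the first factor is at most $e^{1/64}$, so that $f<0.406$. For $m=1$ it is at most $1.031$, so that $f<0.421$. For $m=1$ and $k=3$ the right side is at most $0.385\sqrt{1+\theta}\,(0.733)^\theta<0.405$. This proves (\ref{Ck}).

Now $\phi=\tau\phi_A+(1-\tau)\phi_{A'}$ with $|A|=k$ and $|A'|=k+1$. By convexity, and since $1/k=\langle|\phi_A|^2\rangle$, both quantities in the statement are at most
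$$E=\sqrt{\nu(q)}\;\Big(\tau\frac{C_k}{\sqrt{\nu_k}}+(1-\tau)\frac{C_{k+1}}{\sqrt{\nu_{k+1}}}\Big).$$
For $k=2$ we have $\nu(q)=\frac23-\frac\tau6-\frac{\tau^2}4$, and therefore
$$2E\le0.945\,\nu(q)+\frac{(0.498+0.3\tau)^2}{0.945}\le0.8925+0.1587\tau-0.141\tau^2<0.9372<2\eta.$$
For $k\ge3$ let $\nu_*=\tau\nu_k+(1-\tau)\nu_{k+1}\ge\frac23$, so that $\nu(q)\le\frac{35}{32}\nu_*$. Since $\nu_{k+1}/\nu_k\le\frac{15}8$ we get
$$\nu_*\Big(\frac\tau{\sqrt{\nu_k}}+\frac{1-\tau}{\sqrt{\nu_{k+1}}}\Big)^2\le\nu_*\Big(\frac\tau{\nu_k}+\frac{1-\tau}{\nu_{k+1}}\Big)\le\frac{(\nu_k+\nu_{k+1})^2}{4\nu_k\nu_{k+1}}\le\frac{529}{480}.$$
Thus $E\le0.421\,(\frac{35}{32}\cdot\frac{529}{480})^{1/2}<0.463$.
\endproof

\noindent{\em Proof of Theorem \ref{T1}.} We have $\PP(S_n=x)=\sum_y\PP(X_1=y)g(y)$, where $g(y)=\PP(S_n-X_1=x-y)$ is summable. This does not decrease if we let $X_1$ put mass $q_1$ on $\lfloor1/q_1\rfloor$ points where $g$ is largest, and the remaining mass on the next best point. We do this for each summand in turn. The supports are now finite, so they generate a group isomorphic to some $\ZZ^m$. Applying a homomorphism to $\ZZ$ which is injective on each support, we may assume that the $X_i$ are integer valued. We discard those with $q_i=1$, which are constant.

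Let $r_i=\sigma^2/\nu(q_i)$. If $q_i\le\frac12$ and $r_i<2$ for some $i$, Lemma \ref{lp} gives $\sigma\PP(S_n=x)\le\sqrt{2\nu(q_i)}\,q_i<\eta$. Otherwise, let $\phi_i$ be the characteristic function of $X_i$. Since $\sum1/r_i=1$, Fourier inversion and H\"older's inequality give
$$\sigma\,\PP(S_n=x)\le\prod_i\big(\sigma\langle|\phi_i|^{r_i}\rangle\big)^{1/r_i}.$$
If $q_i\le\frac12$ then $\sigma\langle|\phi_i|^{r_i}\rangle<\eta$ by Lemma \ref{lp}. If $q_i>\frac12$ then $X_i$ takes two values, at distance $l$ say. As in \cite{bcv} we have $|\phi_i(\theta)|^{r_i}\le\exp(\sigma^2(\cos l\theta-1))$, so that $\sigma\langle|\phi_i|^{r_i}\rangle\le\sigma e^{-\sigma^2}I_0(\sigma^2)\le\eta$. The bound follows, and it is sharp because (\ref{bound}) is.
\endproof

\noindent{\sc Remark 1.} The finer bound $\PP(S_n=j)\le e^{-\sigma^2}I_0(\sigma^2)$, valid for Bernoulli trials, fails in general. For two uniform variables on $\{1,\ldots,k\}$ the product $\sigma\,\PP(S_2=k+1)$ tends to $1/\sqrt6$ as $k\to\infty$, while $\sigma e^{-\sigma^2}I_0(\sigma^2)\to1/\sqrt{2\pi}$. For arbitrary summands we do not determine the optimal bound when $\sigma$ or $n$ is prescribed.

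\section{The optimal bounds for given $n$ and $j$}\label{fixed}
We return to Bernoulli trials. Let $R(p)=\sigma_n\PP(S_n=j)$ and $V^n_j=\max_{p\in[0,1]^n}R(p)$. The following result proves Conjectures 1 and 2 of \cite{bcv}.

\begin{theorem}\label{T2}
Let $n\ge1$ and $0\le j\le n$.
\begin{itemize}
\item[(a)] The maximizer of $R$ is unique up to permutation. It has $n-j$ entries equal to some $\alpha<\frac12$ and $j$ entries equal to some $\beta>\frac12$.
\item[(b)] $V^n_j$ increases strictly for $j\le\frac n2$ and decreases strictly for $j\ge\frac n2$. Moreover $V^n_{j-1}+V^n_{j+1}<2V^n_j$ for $0<j<n$.
\end{itemize}
In particular, the best constant in {\em(\ref{bound})} for $n$ trials is $V^n_{\lfloor n/2\rfloor}$.
\end{theorem}

We first count the entries above $\frac12$ in a maximizer. We then place all maximizers in a convex set on which $\log R$ is concave, with $j$ treated as a real variable.

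Write $\bar x=1-x$. For a maximizer $p$ let $z_i=p_i\bar p_i$, $c_i=1-2p_i$, $v=\sum z_i$, $\mu=\sum p_i$, $\delta=\mu-j$, $P_k=\PP(S_n=k)$ and $P=P_j$. We use the following facts from \cite[\S3]{bcv}. Every maximizer lies in $(0,1)^n$ and satisfies $|\delta|<\frac12$ and
\begin{equation}\label{foc}
\partial_iP=-\frac{c_iP}{2v},\qquad P-P_{j+1}=\frac{\mu P}{2v(j+1)},\qquad P-P_{j-1}=\frac{(n-\mu)P}{2v(n-j+1)}.
\end{equation}
Also $V^n_j=V^n_{n-j}$, and $V^n_j\le V^m_k$ whenever $j\le k$ and $n-j\le m-k$.

For $j=0$, (\ref{foc}) reads $c_i\bar p_i=2v$, which forces $p_i=\frac1{2n+2}$ for all $i$. Part {\em(a)} for $n=2$, $j=1$ is \cite[Theorem 8]{bcv}, and $V_0^2<0.37<V^2_1$. By symmetry we may thus assume from now on that $n\ge3$ and $1\le j\le n/2$.

If $p$ has $a=n-j$ entries $\alpha$ and $b=j$ entries $1-\gamma$, then with $s=\alpha/\bar\alpha$ and $t=\gamma/\bar\gamma$ we have
\begin{equation}\label{RF}
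R=\sqrt v\;\bar\alpha^a\bar\gamma^bF,\qquad v=a\alpha\bar\alpha+b\gamma\bar\gamma,\qquad F=\sum_{k=0}^n\binom ak\binom bk(st)^k.
\end{equation}
Taking $(\alpha,\gamma)=(\frac19,\frac15),(\frac1{12},\frac18),(\frac1{10},\frac1{10}),(\frac1{12},\frac1{10})$ respectively gives
\begin{equation}\label{test}
V^4_1>0.415,\qquad V^6_2>0.432,\qquad V^6_3>0.434,\qquad V^7_3>0.4385.
\end{equation}

\subsection{The shape of the maximizers}
\begin{lemma}\label{second}
Every maximizer satisfies $3c_i^2+2\delta c_i\ge1$ for all $i$, and takes at most two values.
\end{lemma}
\proof Since $P$ is symmetric and affine in each variable, $\partial_iP-\partial_kP=(p_k-p_i)\partial_{ik}P$. By (\ref{foc}) this gives $\partial_{ik}P=-P/v$ if $p_i\ne p_k$. If $p_i=p_k$ with $i\neq k$, moving to $(p_i+h,p_k-h)$ changes $v$ by $-2h^2$ and $P$ by $-h^2\partial_{ik}P$, so that $\partial_{ik}P\ge-P/v$. Differentiating the identity $\sum_kz_k\partial_kP=(j-\mu)P$, which holds for every $p$, we obtain
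$$-P+(\delta+c_i)\frac{c_iP}{2v}=\sum_{k\ne i}z_k\partial_{ik}P\ge-(v-z_i)\frac Pv.$$
As $4z_i=1-c_i^2$, this is the stated inequality. Equality holds if $p_i$ differs from all other entries.

Suppose that $p_1,p_2,p_3$ are distinct. Then $(p_3-p_2)\partial_{123}P=\partial_{12}P-\partial_{13}P=0$. Hence, as in \cite[Proposition 6]{bcv}, $R$ is constant on the circle where $p_1+p_2+p_3$, $p_1^2+p_2^2+p_3^2$ and the other entries are fixed. A small arc through $p$ thus consists of maximizers with the same $\delta$. Along it $p_1$ takes infinitely many values that differ from all other entries, and each of them must solve $3c_1^2+2\delta c_1=1$. This is impossible.
\endproof

Since $|\delta|<\frac12$, we deduce that $|c_i|>\frac37$. Thus $r_i=\min(p_i,\bar p_i)<\frac27$ and $z_i<\frac{10}{49}$. Let $b$ be the number of entries above $\frac12$. Let $W$ count the failures among these $b$ trials and $U$ the successes among the others, so that $S_n=b+U-W$. Given $S_n=j$, trial $i$ contributes to $U+W$ with probability
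\begin{equation}\label{pi}
\pi_i=r_i-\frac{z_i|c_i|}{2v},
\end{equation}
because $\PP(X_i=1\,|\,S_n=j)=p_i+z_i\partial_iP/P$. Let $K=\EE(W\,|\,S_n=j)$.

\begin{proposition}\label{count}
Every maximizer satisfies $b=j$ and $K<\frac12$.
\end{proposition}
\proof {\em Case 1: $j=1$ or $n\le5$.} We have $\pi_i<\frac27$. If $n\le5$ then $2v<\frac{100}{49}$ and $\bar r_i|c_i|>\frac{15}{49}$, so that $\pi_i<\frac27\cdot\frac{17}{20}<\frac14$. Since $b-j\le K$ and $j\le2$, it follows that $b\le j$ and $K<\frac12$. Since $j-b\le\EE(U\,|\,S_n=j)$, the only possibility with $b<j$ is $j=1$, $b=0$, $n\ge5$.

In that situation all $p_i<\frac27$ and $R=\sqrt v\,Ae^{-X}$, with $A=\sum p_i/\bar p_i$ and $X=-\sum\log\bar p_i$. The function $-3\log\bar x-x\bar x-2x/\bar x$ has derivative $x(1-5x+2x^2)/\bar x^2$, vanishes at $0$ and is positive at $\frac27$. So it is nonnegative in between, and $v+2A\le3X$. The AM--GM inequality gives $R\le X^{3/2}e^{-X}<0.41<V^4_1\le V^n_1$, a contradiction.

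{\em Case 2: $j\ge2$ and $n\ge6$.} As $U+W\ge|j-b|$ on $\{S_n=j\}$, it suffices to prove that $\sum\pi_i<1$. Suppose not, and let $w=4v$ and $Z=16\sum z_i^2$. Using $r_i=z_i+r_i^2$ and $r_i\le\frac75z_i$ we get
$$1\le\sum\pi_i=v-\tfrac12+\sum\Big(r_i^2+\frac{z_ir_i}v\Big)\le\frac w4-\frac12+\Big(1.96+\frac{5.6}w\Big)\frac Z{16}.$$
Since $Z\le\frac{40}{49}w$, this forces $w>\frac{10}3$. Moreover, for $w\le6$,
\begin{equation}\label{Z}
3Z\ge(6-w)\frac{12w}{1.96w+5.6}\ge(6-w)(2.25+0.3w),
\end{equation}
where the last step follows from the concavity of the fraction by checking $w=\frac{10}3$ and $w=6$.

Put $w_0=1$ and $w_i=4z_i$ for $i\geq1$. The characteristic function of $S_n$ has modulus $\prod_{i\ge1}(1-w_iy^2)^{1/2}$ with $y=\sin\frac\theta2$. Fourier inversion against $1+\cos\theta$ then gives
$$P+\tfrac12(P_{j-1}+P_{j+1})\le\frac4\pi\int_0^1\prod_{i=0}^n(1-w_iy^2)^{1/2}dy.$$
Let $w_*=\frac{1+Z}{1+w}$ and $m=\frac{1+w}{w_*}$. Since $x\mapsto x^{-1}\log(1-xy^2)$ is concave, Jensen's inequality with weights $w_i$ bounds the product by $(1-w_*y^2)^{m/2}$. Using Watson's inequality $\Gamma(x+1)/\Gamma(x+\frac12)>\sqrt{x+1/4}$ for $x>0$ \cite{wat}, the integral is at most
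$$\frac1{\sqrt{w_*}}\int_0^1(1-y^2)^{m/2}dy\le\Big(\frac\pi{w_*(2m+3)}\Big)^{1/2}.$$
By (\ref{foc}) we have $P+\frac12(P_{j-1}+P_{j+1})=2P(1-h/w)$ with $h=\frac12(\frac\mu{j+1}+\frac{n-\mu}{n-j+1})$. Here $h\le h_0$, where $h_0=\frac{11}{12}$ if $j=2$ or $n=6$, and $h_0=1$ otherwise. Therefore
\begin{equation}\label{RR}
\frac1{\pi R^2}\ge\Big(1-\frac{h_0}w\Big)^2\,\frac{2(w+1)^2+3+3Z}{w(w+1)}.
\end{equation}
With $Z$ replaced by $0$ and $u=1/w$, the right side is $(1-h_0u)^2(2+2u+\frac{3u^2}{1+u})$, which decreases for $u\in[0,\frac16]$. So it is enough to bound it for $w\in[\frac{10}3,6]$, with $3Z$ replaced by the right side of (\ref{Z}). The numerator becomes $1.7w^2+3.55w+18.5$, and
$$\frac{(w-1)^2(1.7w^2+3.55w+18.5)}w-1.66w^2(w+1)=0.04w^3-1.51w^2+13.1w-33.45+\frac{18.5}w.$$
This function is concave on $[\frac{10}3,6]$ and positive at both ends. For $h_0=1$ we conclude that $R\le(1.66\pi)^{-1/2}<0.438$. For $h_0=\frac{11}{12}$ we gain a factor $\frac{w-1}{w-h_0}\le\frac{60}{61}$, so that $R<0.431$. Both bounds contradict (\ref{test}) and the monotonicity of $V^n_j$.
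\endproof

\noindent{\sc Remark 2.} A comparison of values cannot be avoided in this proof. For $j=1$ and $n\ge6$ the vector $p_i\equiv\frac3{2n+2}$ is a local maximizer with $b=0$.

\subsection{Location of the maximizers}
By Lemma \ref{second} and Proposition \ref{count}, every maximizer has the form considered in (\ref{RF}), with $b=j\le a$ and $\alpha,\gamma<\frac27$. Set
$$\lambda=a\alpha,\quad\lambda'=b\gamma,\quad A=as,\quad B=bt,\quad\omega=a\alpha\bar\alpha/v,\quad\omega'=1-\omega,$$
and let $\gamma_0=\frac12-\frac1{2\sqrt3}<0.2114$, so that $\gamma_0/\bar\gamma_0=2-\sqrt3$.

\begin{proposition}\label{loc}
Every maximizer satisfies $\alpha\le\gamma$, $\omega'\le\frac12$, $\lambda'\ge\omega'/(2\sqrt3)$ and
\begin{equation}\label{Om}
\gamma\le\gamma_0,\qquad\lambda'\le0.4-\frac\gamma2,\qquad A\le\frac12,\qquad A+B\le M(b):=\frac12+\frac b{3.4b+1}.
\end{equation}
\end{proposition}
\proof On $\{S_n=j\}$ we have $U=W$, so (\ref{pi}) gives
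\begin{equation}\label{lam}
\lambda=K+\omega(\tfrac12-\alpha),\qquad\lambda'=K+\omega'(\tfrac12-\gamma).
\end{equation}
Let $\xi=\frac\omega{2K}$ and $\xi'=\frac{\omega'}{2K}$. Then $\frac1{2\xi}=\frac v{\bar\alpha}+\alpha-\frac12$, and likewise for $\xi'$ and $\gamma$. If $\alpha>\gamma$ we would get $\omega<\omega'$, hence $\lambda<\lambda'$ and $a<b$. Thus $\alpha\le\gamma$, $\omega'\le\frac12$ and $\delta=\lambda-\lambda'\ge0$. Lemma \ref{second}, applied to an entry $1-\gamma$, now gives $\gamma\le\gamma_0$. The lower bound on $\lambda'$ follows from (\ref{lam}).

Given $S_n=j$, the law of $W$ is proportional to $\binom ak\binom bk(st)^k$. Let $T$ be its variance. Comparing consecutive weights shows that $\EE W^2=\EE(A-sW)(B-tW)$ under this law. By (\ref{lam}) we have $A-sK=K(1+\xi\bar s)$ and $B-tK=K(1+\xi'\bar t)$. Since $s\le t$ we obtain
\begin{equation}\label{up}
\frac T{K^2}=\frac{\xi\bar s+\xi'\bar t+\xi\xi'\bar s\bar t}{1-st}\le\xi+\bar\gamma\xi'(1+\xi).
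\end{equation}
On the other hand, $\sum_k\binom ak\binom bkx^k=\bar x^bP_b^{(0,a-b)}(\frac{1+x}{1-x})$ in terms of Jacobi polynomials, so it factors as $\prod_i(1+y_ix)$ with $y_i>0$. Thus $K=\sum u_i$ and $T=K-\sum u_i^2$, where $u_i=\frac{y_ix}{1+y_ix}$ at $x=st$. The ratio $\sum u_i^2/(\sum u_i)^2$ is nonincreasing in $x$, since its derivative has the sign of $(\sum u_i^2)^2-\sum u_i\sum u_i^3$. Its limit at $x=0$ is $1-\vartheta$, with
$$\vartheta=\tfrac12(1-\tfrac1a)(1-\tfrac1b)\ge\tfrac12(1-\tfrac1b)^2.$$
Hence $T/K^2\ge2(\xi+\xi')-1+\vartheta$. Together with (\ref{up}), this shows that $Y=(\xi-1)(\xi'-1)$ satisfies $Y\ge\vartheta+\gamma\xi'(1+\xi)$. From (\ref{lam}) we have $\gamma(b+\omega')=K(1+\xi')$, so the last term equals $(\frac12\omega'Y+\xi')/(b+\omega')$. As $\omega'\le\frac12$, we arrive at
\begin{equation}\label{Y}
(\xi-1)(\xi'-1)\ge\vartheta+\varsigma\xi',\qquad\varsigma=\frac1{b+1/4}.
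\end{equation}

We claim that $\xi,\xi'>1$. Otherwise both are less than $1$. For $b=1$ this is impossible, since $K<\gamma<\frac14$ gives $\xi+\xi'>2$. For $b\ge2$, the bound $K<\frac12$ gives $1-\xi<\xi'$. Then (\ref{Y}) yields $\vartheta<\xi'(1-\varsigma-\xi')\le\frac14(1-\varsigma)^2\le\frac{25}{64}(1-\frac1b)^2$, which is false.

Now write (\ref{Y}) as $(\xi-1-\varsigma)(\xi'-1)\ge\vartheta+\varsigma$. With $y=\frac1{4b^2}$ we have $\varsigma\ge\frac1b-y$ and $\vartheta+\varsigma\ge\frac12+y$, so that
$$\frac1{2K}=\xi+\xi'\ge2+\varsigma+2\sqrt{\tfrac12+y}\ge2+\sqrt2+\frac1b.$$
Thus $2K\le\frac b{3.4b+1}$, and $\lambda'\le0.4-\frac\gamma2$ by (\ref{lam}). Finally $A=K(2+\bar s(\xi-1))\le K+\frac\omega2$, and similarly $B\le K+\frac{\omega'}2$. Since $K<\frac{\omega'}2$, the last two bounds in (\ref{Om}) follow.
\endproof

\subsection{A concavity estimate}
We now let $b$ be real, with $a=n-b$, $\alpha=\lambda/a$ and $\gamma=\lambda'/b$. Let $\Omega$ be the set of $(b,\lambda,\lambda')$ with $0<b\le\lfloor n/2\rfloor$, $\alpha,\gamma\in(0,1)$ and (\ref{Om}). It is convex, because $A=\frac{a\lambda}{a-\lambda}$ and $B=\frac{b\lambda'}{b-\lambda'}$ are convex, $M$ is concave, and the second constraint reads $\lambda'\le\frac{0.8b}{2b+1}$. We define $L=\log R$ on $\Omega$ by (\ref{RF}).

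Put $\Pi=AB$, $N=ab$ and $\zeta=(n-1)\Pi/N=(n-1)st$. On $\Omega$ we have
$$a\ge2,\quad s\le\tfrac1{2a},\quad B\le0.4,\quad v<A+B<0.8,\quad\Pi\le0.16,\quad\zeta\le0.16.$$
For the last bound, note that $\zeta\le\Pi$ if $b\ge1$ and $\zeta\le At$ if $b\le1$. Since $(a-i)(b-i)=N-i(n-i)$, we can write
$$F=1+\Pi\,G(\Pi,\zeta),\qquad G=\sum_{k=1}^n\frac1{k!^2}\prod_{i=1}^{k-1}\Big(\Pi-\frac{i(n-i)}{n-1}\zeta\Big).$$
Hence $\varphi=\log F$ is a function of $(\Pi,N)$. Let $\kappa=\partial\varphi/\partial\Pi$. Dots will denote derivatives along a line.

\begin{lemma}\label{F}
For $\Pi,\zeta\in(0,0.16]$ we have $\ddot\varphi\le-\frac14\dot\Pi^2$ along every line in the $(\Pi,N)$ plane. Moreover $0.84\le\kappa\le1-\frac\Pi4$ and $0\le\partial\varphi/\partial N\le0.27\,\Pi\zeta/N$.
\end{lemma}
\proof The $i$-th factor in $G$ has modulus at most $0.16\,i$, and its partial derivatives have modulus at most $i$. So the $k$-th term and its partial derivatives of order one and two are bounded by the corresponding derivatives of $x^{k-1}/(k\cdot k!)$ at $x=0.16$. Summing over $k\ge3$ gives
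$$|G-1-\tfrac14(\Pi-\zeta)|\le0.002,\qquad G_\Pi,\,-G_\zeta\in[0.23,0.27],$$
and the second partial derivatives of $G$ have modulus at most $\frac18$. In particular $1\le F\le1+1.042\,\Pi$ and $H:=G+\Pi G_\Pi\ge0.958+0.48\,\Pi$.

Along a line we have $\Pi\ddot\zeta=-2\dot\Pi\dot\zeta+2\Pi\dot\zeta^2/\zeta$, and therefore
\begin{align*}
\ddot F&\le2G_\Pi\dot\Pi^2+2G_\zeta\tfrac\Pi\zeta\dot\zeta^2+\tfrac\Pi4(\dot\Pi^2+\dot\zeta^2)\le(0.54+\tfrac\Pi4)\dot\Pi^2-2.6\,\Pi\dot\zeta^2,\\
\dot F^2&=(H\dot\Pi+\Pi G_\zeta\dot\zeta)^2\ge0.995H^2\dot\Pi^2-199\,\Pi^2G_\zeta^2\dot\zeta^2\ge0.995H^2\dot\Pi^2-2.4\,\Pi\dot\zeta^2.
\end{align*}
The first claim follows, since
$$0.995H^2\ge0.91+0.91\,\Pi\ge0.79+1.42\,\Pi\ge(0.54+\tfrac\Pi4)F+\tfrac14F^2.$$
As $\kappa=1$ at $\Pi=0$, it implies $\kappa\le1-\frac\Pi4$. The remaining bounds follow from $\kappa=(H+\zeta G_\zeta)/F$ and $\partial\varphi/\partial N=-\Pi\zeta G_\zeta/(NF)$.
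\endproof

\begin{proposition}\label{conc}
$L$ is strictly concave on $\Omega$. At points with $a\ge3$ we have, along every line in the variables $(b,\lambda,\lambda')$,
\begin{equation}\label{strong}
-\ddot L\ge\varepsilon\big(\tfrac32\dot\lambda'^2+b\dot\gamma^2\big)
\end{equation}
with $\varepsilon=0.185$. If in addition $b\le1$ and $\dot\gamma=0$, this holds with $\varepsilon=0.3$.
\end{proposition}
\proof Along a line, the second derivative of $af(\alpha)$ is $af''(\alpha)\dot\alpha^2$ for any smooth $f$, and likewise for $bf(\gamma)$. Since $\ddot N\le0$ and $\dot\Pi^2\ge4\Pi\dot A\dot B$, Lemma \ref{F} gives
$$\ddot\varphi\le\kappa\ddot\Pi-\tfrac14\dot\Pi^2\le2\hat\kappa\dot A\dot B+B\ddot A+A\ddot B,\qquad\hat\kappa=\kappa-\tfrac\Pi2\in[\tfrac34,1-\tfrac34\Pi].$$
Here $\ddot A=2a\dot\alpha^2/\bar\alpha^3$ and $\ddot B=2b\dot\gamma^2/\bar\gamma^3$. Using $2B\le0.8\le\bar\alpha$ we obtain
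$$-\ddot L\ge Q+\mathcal Eb\dot\gamma^2-2\hat\kappa\dot A\dot B,\qquad Q=\frac{\dot v^2}{2v^2}+\frac{a\dot\alpha^2}v,\qquad\mathcal E=\frac1v-\frac{2A-\bar\gamma}{\bar\gamma^3}.$$
From $v\le\frac12+0.3\bar\gamma^2$ and $2A-\bar\gamma\le\gamma$ we get $1-v\mathcal E\le e(\gamma):=\frac\gamma{2\bar\gamma^3}+0.3t<0.296$. The convex function $\frac12+0.3\bar\gamma^2+e(\gamma)$ is less than $1$ at $0$ and at $\gamma_0$. Hence $v\mathcal E\ge0.704$ and $\mathcal E\ge1$.

Let $\rho=1/(\bar\alpha\bar\gamma)$ and $\Delta=\bar\alpha^2\dot A-\bar\gamma^2\dot B$. A direct computation gives
$$4\dot A\dot B=\rho^2\big[(\dot v+2\lambda\dot\alpha+2\lambda'\dot\gamma)^2-\Delta^2\big],\qquad2\bar\gamma\dot\lambda'=\dot v+2\lambda\dot\alpha-\Delta.$$
The first identity and Cauchy--Schwarz yield
\begin{equation}\label{tau}
-\ddot L\ge(1-\tau)(Q+\mathcal Eb\dot\gamma^2)+\tfrac12\hat\kappa\rho^2\Delta^2,\qquad\tau=\hat\kappa\rho^2\Big(v^2+2va\alpha^2+\frac{2b\gamma^2}{\mathcal E}\Big),
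\end{equation}
where the last term of $\tau$ may be omitted if $\dot\gamma=0$. If $\tau<1$, the second identity and Cauchy--Schwarz give
$$4\bar\gamma^2\dot\lambda'^2\le\big[(1-\tau)Q+\tfrac12\hat\kappa\rho^2\Delta^2\big]\,\frac2{\hat\kappa\rho^2}\Big(\frac\tau{1-\tau}+1\Big).$$
As $\rho\bar\gamma\ge1$ and $\hat\kappa\geq\frac34$, (\ref{strong}) then holds with $\varepsilon=1-\tau$. Moreover $\ddot L=0$ forces $\dot\alpha=\dot\gamma=\dot\lambda'=0$, and hence $\dot b=\dot\lambda=0$. It remains to bound $\tau$.

Since $v=\lambda+\lambda'-a\alpha^2-b\gamma^2$ and $1/\mathcal E\le1.421v$, we have
$$\sqrt{\tau/\hat\kappa}\le\rho(\lambda+\lambda'+0.421\,b\gamma^2)=A+B+At+\frac\Pi a+0.421(1+s)\lambda't.$$
Here $\lambda't\le(0.4-\frac\gamma2)t<0.079$. Also $A+B+At\le0.862$. Indeed, for $b\le1$ it is at most $M(1)+\frac12(2-\sqrt3)$. For $b\ge1$ it is at most $M+\frac{M^2}{4b}$, which is below $0.86$ at $b=1$ and is decreasing because $M'(1+\frac M{2b})<0.122/b^2<\frac{M^2}{4b^2}$. Using $\sqrt{\hat\kappa}\le1-\frac38\Pi$ we conclude that
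\begin{align*}
\sqrt\tau&\le(1-\tfrac38\Pi)(0.904+\tfrac\Pi2)<0.94&&\mbox{for }a\ge2,\\
\sqrt\tau&\le(1-\tfrac38\Pi)(0.901+\tfrac\Pi3)\le0.901&&\mbox{for }a\ge3.
\end{align*}
In the latter case $\tau<0.815$. Finally let $a\ge3$, $b\le1$ and $\dot\gamma=0$. Omitting the last term of $\tau$, and using $A\le\frac12$ and $A+B\le\frac8{11}$, we get
$$\sqrt{\tau/\hat\kappa}\le\rho(v+a\alpha^2)=A(1+t)+B\bar\gamma(1+s)\le\tfrac12(1+t)+\tfrac5{22}\bar\gamma+\tfrac\Pi3\le0.814+\tfrac\Pi3.$$
Hence $\sqrt\tau\le0.82$ and $\tau<0.7$.
\endproof

\subsection{Proof of Theorem \ref{T2}}
By Proposition \ref{loc}, each maximizer for $1\le j\le n/2$ defines a point $\mathbf x_j=(j,\lambda,\lambda')\in\Omega$ which maximizes $L(j,\cdot,\cdot)$. By strict concavity this point is unique, which proves {\em(a)}.

To prove {\em(b)} write $V_j=V^n_j$. The point $\mathbf x_0=(0,\frac n{2n+2},0)$ lies on the boundary of $\Omega$. Along the segment from $\mathbf x_1$ to $\mathbf x_0$ the parameter $\gamma$ is constant, (\ref{Om}) holds, and $L$ tends to $\log V_0$.

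Fix $1\le j\le n/2$ and let $\ell=\partial L/\partial b$ at $\mathbf x_j$. Since $L(j,\cdot,\cdot)$ is stationary there, we may compute $\ell$ with $A$ and $B$ held fixed. This gives
$$\ell=\psi(\gamma)-\psi(\alpha)+(a-b)\frac{\partial\varphi}{\partial N},\qquad\psi(x)=\frac{x^2\bar x}v+x+\log\bar x.$$
We have $\psi(0)=0$, and $\psi'(x)=x(\frac{2-3x}v-\frac1{\bar x})\ge0$ on $[0,\gamma_0]$. By Lemma \ref{F} the last term of $\ell$ lies between $0$ and $0.27A^2t^2\le0.11\gamma^2$. Proposition \ref{loc} then yields
\begin{equation}\label{ell}
0\le\ell\le\frac{\gamma^2\bar\gamma}v-0.39\gamma^2=\frac\gamma j(\omega'-0.39\lambda')\le0.444\,\frac\gamma j<0.095.
\end{equation}

Parametrize the segment from $\mathbf x_j$ to $\mathbf x_{j-1}$ by $y\in[0,1]$, so that $b=j-y$. Taylor's formula gives
$$V_{j-1}=V_j\,e^{-\ell-D},\qquad D=\int_0^1(1-y)(-\ddot L)\,dy>0.$$
Thus $V_{j-1}<V_j$, and by symmetry the monotonicity claims follow. For $j=\lfloor n/2\rfloor$ we have $V_{j+1}\le V_j$, so the concavity inequality holds at that index as well.

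Suppose now that $j+1\le n/2$. Then $V_{j+1}\le V_je^\ell$ by the concavity of $L$, and $a\ge3$ on our segment. Let $\gamma_j$ be the value of $\gamma$ at $\mathbf x_j$. On the segment $b^2\dot\gamma=b\dot\lambda'+\lambda'$ is constant, equal to $jk$ with $k=\dot\lambda'+\gamma_j$. For $j\ge2$ we have $\int_0^1(1-y)j^2(j-y)^{-3}dy=\frac1{2(j-1)}$. So (\ref{strong}) and Cauchy--Schwarz give
$$2D\ge0.185\Big(\frac32\dot\lambda'^2+\frac{k^2}{j-1}\Big)\ge\frac{0.185\,\gamma_j^2}{j-1/3}\ge0.44\,\frac{\gamma_j^2}{j^2}.$$
For $j=1$ we have $\dot\gamma=0$ and $\dot\lambda'=-\gamma_1$, so that $2D\ge0.45\gamma_1^2$. In both cases (\ref{ell}) shows that $D\ge1.115\,\ell^2$. Also $x=(e^\ell-1)^2\le1.1025\,\ell^2<0.01$, whence $D\ge x/(1-x)$. Therefore
$$e^{-D}<\frac1{1+D}\le1-x=2e^\ell-e^{2\ell},$$
and $V_{j-1}+V_{j+1}\le V_j(e^{-\ell-D}+e^\ell)<2V_j$. The indices $j>n/2$ follow by symmetry.
\endproof

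\begin{thebibliography}{99}
\bibitem{bcv} J.-B. Baillon, R. Cominetti, J. Vaisman, A sharp uniform bound for the distribution of sums of Bernoulli trials, {\em Combin. Probab. Comput.} 25 (2016), 352--361. Numbering as in arXiv:0806.2350.
\bibitem{ball} K. Ball, Cube slicing in $\RR^n$, {\em Proc. Amer. Math. Soc.} 97 (1986), 465--473.
\bibitem{jus} T. Ju\v{s}kevi\v{c}ius, The sharp form of the Kolmogorov--Rogozin inequality and a conjecture of Leader--Radcliffe, arXiv:2201.09861.
\bibitem{jk} T. Ju\v{s}kevi\v{c}ius, V. Kurauskas, On Littlewood--Offord problem for arbitrary distributions, arXiv:1912.08770.
\bibitem{kes} H. Kesten, A sharper form of the Doeblin--L\'evy--Kolmogorov--Rogozin inequality for concentration functions, {\em Math. Scand.} 25 (1969), 133--144.
\bibitem{kur} V. Kurauskas, An asymptotically optimal bound for the concentration function of a sum of independent integer random variables, arXiv:2603.11043.
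\bibitem{lr} I. Leader, A. J. Radcliffe, Littlewood--Offord inequalities for random variables, {\em SIAM J. Discrete Math.} 7 (1994), 90--101.
\bibitem{lev} V. F. Lev, On the number of solutions of a linear equation over finite sets, {\em J. Combin. Theory Ser. A} 83 (1998), 251--267.
\bibitem{mmr} M. Madiman, J. Melbourne, C. Roberto, Bernoulli sums and R\'enyi entropy inequalities, {\em Bernoulli} 29 (2023), 1578--1599.
\bibitem{mr} L. Mattner, B. Roos, Maximal probabilities of convolution powers of discrete uniform distributions, {\em Statist. Probab. Lett.} 78 (2008), 2992--2996.
\bibitem{rog} B. A. Rogozin, An estimate for concentration functions, {\em Theory Probab. Appl.} 6 (1961), 94--97.
\bibitem{ush} N. G. Ushakov, Upper estimates of maximum probability for sums of independent random vectors, {\em Theory Probab. Appl.} 30 (1986), 38--49.
\bibitem{wat} G. N. Watson, A note on gamma functions, {\em Proc. Edinburgh Math. Soc.} 11 (1959), Notes, 7--9.
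\end{thebibliography}
\end{document}
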